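\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[The quiver of a left regular band algebra]{The Quiver of a Left Regular Band Algebra via Principal Right Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saliola described the quiver of the semigroup algebra of a finite left regular band with identity over an arbitrary field. We give a short proof of his theorem. Every simple right module is the quotient of a principal right ideal $y\,kS$ by the span of the semigroup elements above $y$. This projective presentation identifies $\Ext^1$ between two simple modules with the locally constant functions on a poset, modulo the constants. The same right ideals also give the Cartan invariants and the higher $\Ext$ spaces.
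\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}

A semigroup is called a \emph{left regular band} when the identities $x^2=x$ and $xyx=xy$ hold in it. K.~S. Brown \cite{Brown} used the algebras of these semigroups to analyze random walks, and Saliola \cite{Saliola} went on to determine their quivers. Saliola's proof constructs primitive orthogonal idempotents, uses them to identify the projective covers of the simple left modules, and then finds the homomorphisms out of the radicals of these covers by a case analysis.

The theorem has since been reproved and extended several times. Margolis and Steinberg used the homology of regular semigroups \cite{MS11} and later derivations \cite{MS12}. Margolis, Saliola and Steinberg expressed all the $\Ext$ spaces between simple modules as poset cohomology, first by means of monoid cohomology and Quillen's Theorem~A \cite{MSS15}, and then by means of resolutions built from Saliola's projective modules \cite{MSS21}. Steinberg generalized this in \cite{St23,St24}. Most recently, he computed the radical modulo its square over the integers, using lifted idempotents and treating the possible relative positions of two vertices separately \cite{St26a,St26b}. For a textbook account, see \cite[Chapter 17]{StBook}.

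Our proof rests on a change of side. On the right, a simple module has an evident projective presentation: the ideal $y\,kS$ is projective because $y^2=y$, and its map onto the simple module has a kernel spanned by \emph{elements of the semigroup}. A homomorphism from that kernel to a simple module is therefore a function on a set, and one sees at once which functions occur. A single computation covers every pair of vertices. It needs no primitive idempotents, no description of the radical, no reduction to a subsemigroup and no topology. The only general tools are the Jordan--H\"older theorem, vector space duality and the exact sequence for $\Hom$ and $\Ext^1$.

The results below are all known, and what we offer is the proof. The closest earlier arguments are those of \cite{MSS15} and \cite{St24}. The poset in Lemma~\ref{lem:ext} comes from \cite{MSS15}, and the set of elements above $y$ is the right ideal denoted $\partial yS$ in \cite{MSS21,St24}. The arguments of \cite{MSS15,St24} also compare a monoid with its ideal of nonunits, after reducing to the case $y=1$. Here we use $\partial yS$ directly as a syzygy, which makes those reductions unnecessary. The functions that we obtain are essentially the derivations of \cite{MS12,St26b}, restricted to $\partial yS$.

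Sections \ref{sec:lrb} and \ref{sec:reps} fix notation and find the simple modules, and Section~\ref{sec:quiver} computes the quiver. These three sections form the whole proof. Section~\ref{sec:free} gives an example. Sections \ref{sec:cartan} and \ref{sec:higher} apply the same right ideals to the Cartan invariants and the higher $\Ext$ spaces.

\section{Left Regular Bands}
\label{sec:lrb}

Throughout, $S$ is a finite left regular band with identity and $k$ is any field. The facts in this section are standard \cite[Appendix B]{Brown}. We order $S$ and its support lattice as in \cite{Saliola}; the papers \cite{MSS15,MSS21} reverse both orders.

Write $u\le v$ if $uv=v$, or equivalently if $v\in uS$. This is a partial order, since $u\le v\le u$ gives $v=uv=u(vu)=u$.

Write $s\preceq w$ if $ws=w$. This is a preorder. The associated poset is the \emph{support lattice} $L$, and $\supp\colon S\to L$ denotes the quotient map. We have $s,t\preceq st$ because $sts=st=stt$, and $s,t\preceq w$ implies $wst=w$. Hence
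\begin{equation}\label{eq:join}
\supp(st)=\supp(s)\vee\supp(t).
\end{equation}
Since $ws\ge w$ always, the definitions also give
\begin{equation}\label{eq:step}
ws=w\ \text{ if }\supp(s)\le\supp(w),\qquad ws>w\ \text{ otherwise.}
\end{equation}
If $u<v$, then $uv=v\neq u$, so \eqref{eq:join} and \eqref{eq:step} show that $\supp(u)<\supp(v)$. We write $S_X$ for the set of elements of support $X$.

\section{Representations of the Semigroup Algebra}
\label{sec:reps}

For $X\in L$ and $s\in S$, put $\chi_X(s)=1$ if $\supp(s)\le X$ and $\chi_X(s)=0$ otherwise. By \eqref{eq:join}, $\chi_X$ extends to an algebra homomorphism $kS\to k$. Let $M_X$ and $N_X$ be the one-dimensional left and right modules that it defines. Distinct elements of $L$ give distinct characters, as $X$ is the largest support on which $\chi_X$ is nonzero.

The duality $\Hom_k(-,k)$ between finite dimensional left and right modules is exact and exchanges $M_X$ with $N_X$. Therefore
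\begin{equation}\label{eq:dual}
\Ext^n_{kS}(M_X,M_Y)\cong\Ext^n_{(kS)^{\mathrm{op}}}(N_Y,N_X).
\end{equation}
From now on, $\Hom$ without a subscript refers to right $kS$-modules.

The next statement is the familiar triangularity of the right regular representation; compare \cite[\S3]{St26b}.

\begin{Proposition}\label{prop:simple}
For $y\in S$, the composition factors of $y\,kS$ are the modules $N_{\supp(w)}$, one for each $w\ge y$. The simple left $kS$-modules are the $M_X$ with $X\in L$.
\end{Proposition}

\begin{proof}
List the basis $\{w:w\ge y\}$ of $y\,kS$ as $w_1,w_2,\dots$, with larger elements first. By \eqref{eq:step}, the span of $w_1,\dots,w_i$ is a submodule, and its quotient by the span of $w_1,\dots,w_{i-1}$ is $N_{\supp(w_i)}$. Every simple right module is a quotient of $kS$, so the case $y=1$ shows that it is some $N_X$. Now dualize.
\end{proof}

\section{The Quiver of the Semigroup Algebra}
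\label{sec:quiver}

The \emph{quiver} of $kS$ has the simple left modules as vertices, with $\dim\Ext^1_{kS}(M_X,M_Y)$ arrows from $M_X$ to $M_Y$.

Fix $X,Y\in L$ and $y\in S_Y$. When $Y\le X$, let $\sim$ be the equivalence relation on $S_X$ generated by the following relation:
\[
x\smile x'\quad\text{if $yx=yx'$, or if some $w>y$ satisfies $w<yx$ and $w<yx'$.}
\]
Saliola's number $a_{XY}$ is ${}^\#(S_X/{\sim})-1$ if $Y\le X$, and is $0$ otherwise.

\begin{Remark}
The clause $yx=yx'$ is implicit in \cite{Saliola}, where $\smile$ is taken to be reflexive and $x\sim yx$ is used throughout. We state it because there need not be any element strictly between $y$ and $yx$.
\end{Remark}

Consider the poset
\[
P=\{w\in S : w>y,\ \supp(w)\le X\}.
\]
It is empty unless $Y<X$. Call a function on $P$ \emph{locally constant} if it takes equal values at comparable elements, that is, if it is constant on each connected component of $P$.

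\begin{Lemma}\label{lem:ext}
For all $X,Y\in L$,
\[
\Ext^1_{kS}(M_X,M_Y)\cong
\frac{\{\text{locally constant functions }P\to k\}}{\{\text{constant functions }P\to k\}}.
\]
\end{Lemma}

\begin{proof}
Let $K$ be the span of $\{w:w>y\}$. By \eqref{eq:step},
\begin{equation}\label{eq:pres}
0\longrightarrow K\longrightarrow y\,kS\longrightarrow N_Y\longrightarrow 0
\end{equation}
is an exact sequence of right modules. Its middle term is projective because $y$ is idempotent. So by \eqref{eq:dual}, the space we want is the cokernel of the restriction map
\[
\Hom(y\,kS,N_X)\longrightarrow\Hom(K,N_X).
\]

An element of $\Hom(K,N_X)$ is a function $f\colon\{w:w>y\}\to k$ with
\begin{equation}\label{eq:hom}
f(ws)=f(w)\chi_X(s)\qquad(w>y,\ s\in S).
\end{equation}
Taking $s=w$ shows that $f$ vanishes off $P$. Taking $w\le s$ in $P$ shows that $f(s)=f(w)$, so $f$ is locally constant on $P$. Conversely, these two properties imply \eqref{eq:hom}: if $w\in P$ and $\supp(s)\le X$, then $w\le ws$ in $P$, and otherwise both sides are zero. Thus $\Hom(K,N_X)$ is the space of locally constant functions on $P$.

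Finally, $\Hom(y\,kS,N_X)$ consists of the scalar multiples of the restriction of $\chi_X$, since any $g$ in it satisfies $g(w)=g(yw)=g(y)\chi_X(w)$ for $w\ge y$. On $P$ these multiples are exactly the constant functions.
\end{proof}

It remains to count the components of $P$ in Saliola's terms. A comparison of this kind is also made in \cite[\S5]{St26a}.

\begin{Lemma}\label{lem:comp}
If $Y<X$, then the connected components of $P$ are in bijection with $S_X/{\sim}$.
\end{Lemma}

\begin{proof}
For $x\in S_X$, the element $yx$ lies in $P$, and it is maximal there because it has support $X$. So $x\smile x'$ says precisely that $yx$ and $yx'$ have a common lower bound in $P$. In particular, $x\mapsto yx$ induces a map from classes to components.

Fix $z\in S_X$. For $w\in P$ we have $wz\in S_X$ and $y(wz)=wz\ge w$. If $w\le w'$ in $P$, then $w$ is a common lower bound of $wz$ and $w'z$, so $wz\smile w'z$. Hence $w\mapsto wz$ induces a map from components to classes. The two maps are mutually inverse, because $(yx)z=yx\smile x$ and $y(wz)\ge w$.
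\end{proof}

\begin{Theorem}[Saliola \cite{Saliola}]\label{thm:main}
Let $S$ be a finite left regular band with identity and let $k$ be a field. The vertices of the quiver of $kS$ are indexed by the support lattice $L$, and for all $X,Y\in L$ the number of arrows from $X$ to $Y$ is $a_{XY}$.
\end{Theorem}

\begin{proof}
Proposition~\ref{prop:simple} gives the vertices. If $Y<X$, Lemmas \ref{lem:ext} and \ref{lem:comp} give ${}^\#(S_X/{\sim})-1$ arrows. Otherwise $P$ is empty, so Lemma~\ref{lem:ext} gives no arrows. In that case $a_{XY}=0$ too: this is the definition if $Y\not\le X$, and if $Y=X$ then $yx=y$ for all $x\in S_X$, so there is only one class.
\end{proof}

In particular, $a_{XY}$ does not depend on the choice of $y$.

\section{Example: The Free Left Regular Band}
\label{sec:free}

Let $S$ consist of the words without repeated letters over a finite alphabet, multiplied by concatenating and keeping only the first occurrence of each letter. Here $\le$ is the prefix order, and the support of a word is its set of letters. For $Y\subsetneq X$, the poset $P$ consists of the words $yu$ in which $u$ is a nonempty word of $S$ over $X\setminus Y$. Comparable words have the same first letter of $u$, and the words for which this letter is $a$ all lie above $ya$. So there are ${}^\#(X\setminus Y)$ components, and ${}^\#(X\setminus Y)-1$ arrows from $X$ to $Y$. This count is credited to Brown in \cite{Saliola}.

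\section{Cartan Invariants of the Semigroup Algebra}
\label{sec:cartan}

Let $R_Y$ be the projective cover of $N_Y$, and let $m(Y,X)$ be the multiplicity of $N_X$ as a composition factor of $R_Y$. These numbers are the \emph{Cartan invariants} of $kS$. If $e_X$ and $e_Y$ are primitive idempotents belonging to $X$ and $Y$, then $m(Y,X)=\dim e_Y\,kS\,e_X$.

\begin{Proposition}[Saliola \cite{Saliola}]
Let $\mu$ be the M\"obius function of $L$, and choose $w_W\in S_W$ for each $W\in L$. Then
\[
m(Y,X)=\sum_{Y\le W\le X}\mu(Y,W)\ {}^\#(w_WS_X).
\]
\end{Proposition}

\begin{proof}
Let $y=w_Y$. The number of summands isomorphic to $R_W$ in the projective module $y\,kS$ is $\dim\Hom(y\,kS,N_W)$, which is $1$ if $W\ge Y$ and $0$ otherwise. Hence $y\,kS\cong\bigoplus_{W\ge Y}R_W$. Counting the composition factors $N_X$ with Proposition~\ref{prop:simple} gives
\[
\sum_{W\ge Y}m(W,X)={}^\#\{u\in S_X:u\ge y\}.
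\]
The right side is ${}^\#(yS_X)$ if $Y\le X$ and is $0$ otherwise. Apply M\"obius inversion.
\end{proof}

\section{Higher Ext Spaces}
\label{sec:higher}

The sequence \eqref{eq:pres} extends to a projective resolution by the standard simplicial construction on chains. This gives a short proof of the main theorem of \cite{MSS15} over a field. Keep $X$, $Y$, $y$ and $P$ as in Section~\ref{sec:quiver}. Write $\Delta(P)$ for the simplicial complex of chains of $P$, with the usual convention $\widetilde H^{-1}(\varnothing;k)=k$.

\begin{Theorem}[Margolis, Saliola and Steinberg \cite{MSS15}]
If $Y\le X$, then $\Ext^n_{kS}(M_X,M_Y)\cong\widetilde H^{n-1}(\Delta(P);k)$ for all $n\ge0$. If $Y\not\le X$, these $\Ext$ spaces all vanish.
\end{Theorem}

\begin{proof}
For $n\ge0$, define a projective right module
\[
C_n=\bigoplus_{y=w_0<w_1<\dots<w_n}w_n\,kS .
\]
It has a basis of symbols $(w_1,\dots,w_n;u)$ with $u\ge w_n$, and $S$ acts on the entry $u$. The formula
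\[
\partial(w_1,\dots,w_n;u)=\sum_{i=1}^n(-1)^{i-1}(w_1,\dots,\widehat{w_i},\dots,w_n;u)
\]
makes $C$ a complex of right modules. As a complex of vector spaces, $C$ is a direct sum over the elements $u\ge y$. The summand for $u$ is the augmented chain complex of $\Delta(\{w:y<w\le u\})$, shifted up by one degree. For $u>y$ this simplicial complex is a cone with apex $u$, so the summand is exact. For $u=y$ the summand is $k$ in degree $0$. Hence $C$ is a projective resolution of $y\,kS/K=N_Y$.

As in the proof of Lemma~\ref{lem:ext}, $\Hom(w\,kS,N_X)$ is spanned by the restriction of $\chi_X$, which is nonzero exactly when $\supp(w)\le X$. So $\Hom(C,N_X)$ is zero if $Y\not\le X$. If $Y\le X$, then $\Hom(C_n,N_X)$ has a basis indexed by the $n$-element chains of $P$, and in these bases the differential is the augmented simplicial coboundary. The result follows from \eqref{eq:dual}.
\end{proof}

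\begin{thebibliography}{99}

\bibitem{Brown}
K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem{MSS15}
S. Margolis, F. Saliola and B. Steinberg, \emph{Combinatorial topology and the global dimension of algebras arising in combinatorics}, J. Eur. Math. Soc. \textbf{17} (2015), 3037--3080.

\bibitem{MSS21}
S. Margolis, F. Saliola and B. Steinberg, \emph{Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274} (2021), no.~1345.

\bibitem{MS11}
S. Margolis and B. Steinberg, \emph{The quiver of an algebra associated to the Mantaci--Reutenauer descent algebra and the homology of regular semigroups}, Algebr. Represent. Theory \textbf{14} (2011), 131--159.

\bibitem{MS12}
S. Margolis and B. Steinberg, \emph{Quivers of monoids with basic algebras}, Compos. Math. \textbf{148} (2012), 1516--1560.

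\bibitem{Saliola}
F.~V. Saliola, \emph{The quiver of the semigroup algebra of a left regular band}, Internat. J. Algebra Comput. \textbf{17} (2007), 1593--1610; arXiv:math/0608698.

\bibitem{StBook}
B. Steinberg, \emph{Representation Theory of Finite Monoids}, Universitext, Springer, 2016.

\bibitem{St23}
B. Steinberg, \emph{Topology and monoid representations I: Foundations}, arXiv:2306.16379.

\bibitem{St24}
B. Steinberg, \emph{Topology and monoid representations II: left regular bands of groups and Hsiao's monoid of ordered $G$-partitions}, arXiv:2404.03475.

\bibitem{St26a}
B. Steinberg, \emph{Quiver presentations for band algebras are defined over the integers}, arXiv:2601.06587.

\bibitem{St26b}
B. Steinberg, \emph{Integral quiver presentations for $\mathcal R$-trivial semigroup algebras}, arXiv:2609.15874.

\end{thebibliography}

\end{document}
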